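\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\TG}{\mathsf{TG}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
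\newcommand{\bz}{\mathbf z}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\dot\lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\VJ}{\mathscr{V\!J}}
\newcommand{\VV}{\mathbb V}
\newcommand{\cone}{\mathcal L}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\GL}{GL}

\title{Jordan variations through the tangent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sambarino's theorem that the cone of Jordan variations of a Zariski-dense semi-group is convex with non-empty interior. A linear relation between the variations gives a polynomial equation on the tangent group, which we evaluate at the unipotent part of a single element. The method also proves his double-density theorem with no assumption on root multiplicities, and computes the kernel of every pressure form on the Hitchin components of all types.
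\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\G$ is the group of real points of a Zariski-connected semi-simple real-algebraic group of non-compact type, and $\Gamma$ is a semi-group. We fix a Cartan subspace $\fa$ of the Lie algebra $\fg$, a closed Weyl chamber $\fa^+$ with interior $\fa^{++}$, and the Jordan projection $\lambda:\G\to\fa^+$. An element $g$ is \emph{loxodromic} when $\lambda(g)\in\fa^{++}$.

Consider a tangent vector $v$ to the character variety at $\rho:\Gamma\to\G$, given by a family of morphisms $(\rho_t)$ with $\rho_0=\rho$ and with every $t\mapsto\rho_t(\gamma)$ differentiable. Let $\Gamma_{\rm lox}$ be the set of $\gamma$ with $\rho(\gamma)$ loxodromic. For such $\gamma$ put
\[
\lambda^\gamma(\rho)=\lambda(\rho(\gamma)),\qquad
\dd\lambda^\gamma(v)=\frac{\dd}{\dd t}\Big|_{t=0}\lambda(\rho_t(\gamma)).
\]
We write $\cone_\rho$ for Benoist's limit cone, the smallest closed cone containing $\lambda(\rho(\Gamma))$, and $\cone_\rho^*$ for its dual.

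\subsection{Jordan variations}

For $\psi\in\inte\cone_\rho^*$, Sambarino \cite{Sam} associates to $v$ the \emph{cone of Jordan variations} and the \emph{set of normalized variations}
\[
\VJ_v=\overline{\bigcup_{\gamma\in\Gamma_{\rm lox}}\R_+\,\dd\lambda^\gamma(v)},\qquad
\VV^\psi_v=\overline{\Big\{\frac{\dd\lambda^\gamma(v)}{\psi(\lambda^\gamma(\rho))}:\gamma\in\Gamma_{\rm lox}\Big\}}.
\]
Let $\fg_i$ be the simple ideals of $\fg$, let $\fa_i=\fa\cap\fg_i$, and let $p_i:\fg\to\fg_i$ be the projections. The vector $v$ has \emph{full loxodromic variation} if no $p_i$ vanishes identically on $\VJ_v$. An element $\gamma\in\Gamma_{\rm lox}$ has \emph{full variation} if $p_i(\dd\lambda^\gamma(v))\neq0$ for all $i$.

Our main purpose is a new proof, given in \S\ref{secA}, of the following result.

\begin{thmA}[{Sambarino \cite[Theorem A]{Sam}}]\label{A}
Suppose that $\rho(\Gamma)$ is Zariski-dense in $\G$ and that $v$ has full loxodromic variation. Then:
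\begin{enumerate}
\item the cone $\VJ_v$ is convex and has non-empty interior;
\item the set $\VV^\psi_v$ is convex for every $\psi\in\inte\cone_\rho^*$;
\item the images of the elements with full variation are Zariski-dense in $\G$, and their Jordan projections meet every open subcone of $\cone_\rho$.
\end{enumerate}
\end{thmA}

The model for this statement is Benoist's theorem \cite{Ben1} on $\cone_\rho$. The proof in \cite{Sam} reads $\dd\lambda^\gamma(v)$ as a Margulis invariant in $\G\ltimes\fg$, an interpretation that goes back to Goldman--Margulis \cite{GM}. It introduces an affine ratio of four affine flags and uses Smilga's estimates \cite{Smi} to compare this ratio with the additivity defect of Margulis invariants. It then shows, from Zariski-density in $\G\ltimes\fg$, that affine ratios lie in no hyperplane. Related results were obtained independently by Ghosh \cite{Gho2} and, as reported in \cite{Sam}, by Kassel--Smilga.

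None of these tools is needed here. For a loxodromic $\bg\in\G\ltimes\fg$ and a generic $\bz$, the variation of $\bz\bg^n$ minus $n$ times that of $\bg$ converges to a \emph{rational} function of $\bz$. A linear relation between variations therefore becomes an equation on the Zariski closure. This closure contains the unipotent part of $\bg$ and its conjugates, and at these points the equation says that the relation is trivial. The only inputs are Tits's representations and two textbook facts on algebraic groups.

Two ideas are borrowed. Lemma \ref{product} is a first-order version of Benoist's product formula \cite{Ben1}, proved by the usual rank-one limit (see Benoist--Quint \cite[Chapter 7]{BQ} or Grama--Quint--Xiao \cite[\S3]{GQX}). Convexity follows from it as it does in \cite{Ben1,Sam}. Transferring an identity between Margulis invariants to a Zariski closure is the strategy of the isospectrality theorems of Kim \cite{Kim} and Ghosh \cite{Gho1}.

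\subsection{Variations against lengths}

In \S\ref{secB} the same limit gives the next statement.

\begin{thmA}\label{B}
Under the assumptions of Theorem \ref{A}, the pairs $\big(\dd\lambda^\gamma(v),\lambda^\gamma(\rho)\big)$, for $\gamma\in\Gamma_{\rm lox}$, generate a dense subgroup of $\fa\times\fa$. Consequently $\VV^\psi_v$ has non-empty interior in $\fa$ for every $\psi\in\inte\cone_\rho^*$.
\end{thmA}

Theorem B of \cite{Sam} is the image of this statement under the projection of the first factor to $\fa_\vartheta$, where $\vartheta$ is a set of simple roots \emph{of multiplicity one}. That restriction is thus unnecessary. As in Bridgeman--Canary--Labourie--Sambarino \cite[\S\S9--10]{BCLS} and in \cite{Sam}, we expand along the powers of one element and look at the terms with a factor $n$. Lemma \ref{separate} is a variant of the comparison of coefficients in \cite{BCLS}. We keep all such terms rather than the leading one, and this is why multiplicities play no role.

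\subsection{Pressure forms on Hitchin components}

Let now $\fg$ be split and simple, $\G$ adjoint, and $S$ a closed orientable surface of genus at least $2$. Fix a principal subalgebra $\fs\simeq\fsl_2(\R)$ of $\fg$ with neutral element in $\fa^{++}$. Let $\rho:\pi_1S\to\G$ be a Hitchin representation and $\fh$ the Lie algebra of its Zariski closure. After conjugation we may assume that $\fs\subset\fh$ (see \S\ref{secC}).

Each $\psi\in\inte\cone_\rho^*$ defines a semi-definite \emph{pressure form} $\PP^\psi_\rho$ on the tangent space $H^1_{\Ad\rho}(\pi_1S,\fg)$ to the Hitchin component \cite{BCLS}.

\begin{thmA}\label{C}
Let $N_\psi$ be the sum of the irreducible $\fh$-submodules $V\subset\fg$ such that $\psi(V\cap\fa)=0$. Then the kernel of $\PP^\psi_\rho$ is $H^1_{\Ad\rho}(\pi_1S,N_\psi)$.
\end{thmA}

For types $\mathsf{A},\mathsf{B},\mathsf{C},\mathsf{D}$ and $\mathsf G_2$, the degenerations are listed case by case in \cite[Theorem C]{Sam}. We recover that list in \S\ref{list}, together with some further degenerations in type $\mathsf D_{2n}$.

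\section{Preliminaries}

\subsection{Semi-simple groups}\label{lie}

We refer to Benoist--Quint \cite[Chapter 6]{BQ}. The centralizer of $\fa$ in $\G$ is $\MM\exp\fa$ with $\MM$ compact. An element is loxodromic if and only if it is conjugate to some $m\exp a\in\MM\exp\fa^{++}$, and its Jordan projection is then $a$. Let
\[
\pr:\fg=\fa\oplus\fm\oplus\bigoplus_\alpha\fg_\alpha\longrightarrow\fa
\]
be the projection on the first summand of the restricted root decomposition. It is invariant under $\Ad(\MM\exp\fa)$ and commutes with each $p_i$.

An endomorphism is \emph{proximal} if it has a simple eigenvalue $\mu\neq0$ whose modulus exceeds that of all other eigenvalues. This is an open condition. The eigenvalue $\mu$ and its rank-one spectral projection $\pi$ are smooth functions on the set of proximal endomorphisms.

By Tits \cite{Tits}, each simple restricted root $\sigma$ has an irreducible algebraic representation $\phi_\sigma:\G\to\GL(V_\sigma)$ whose highest restricted weight space is a line $\R e_\sigma$, and these have the following properties. The highest weights $\chi_\sigma$ form a basis of $\fa^*$. An element $g$ is loxodromic if and only if every $\phi_\sigma(g)$ is proximal, and in that case
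\begin{equation}\label{tits}
\chi_\sigma(\lambda(g))=\log|\mu(\phi_\sigma(g))|.
\end{equation}
In particular $\lambda$ is smooth on the open set of loxodromic elements.

We omit $\phi_\sigma$ when $\G$ or $\fg$ acts on $V_\sigma$, and write $\varphi=\sum_\sigma\varphi_\sigma\chi_\sigma$ for $\varphi\in\fa^*$. Let $e_\sigma^*$ be the linear form with $e_\sigma^*(e_\sigma)=1$ that kills the other weight spaces. Root vectors shift weights, and $\fm$ kills $e_\sigma$ because $\MM$ is compact. Hence
\begin{equation}\label{coef}
e_\sigma^*(Ye_\sigma)=\chi_\sigma(\pr Y)\qquad(Y\in\fg).
\end{equation}

We use two facts on a real-algebraic group. It contains the semi-simple and unipotent parts of each of its elements. The Zariski closure of a non-empty sub-semi-group is a subgroup \cite[Lemma 6.15]{BQ}. By the second fact,
\begin{equation}\label{tail}
\text{the Zariski closure of }\{g^n:n\geq N\}\text{ contains }1,\text{ for all }g\text{ and }N.
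\end{equation}

\subsection{The tangent group}\label{tangent}

We write the $1$-jet of a curve $w_t$ in a vector space as $w_0+\eps\dot w_0$, with $\eps^2=0$. A smooth map acts continuously on jets by $f(w+\eps w')=f(w)+\eps\,\dd_wf(w')$, and identities between smooth maps remain true for jets. For example, jets of matrices multiply as matrices over $\R[\eps]$, and $\log|p+\eps q|=\log|p|+\eps q/p$.

The jets of curves in $\G$ form the algebraic group $\TG=\G\ltimes_{\Ad}\fg$. Here $\bg=(g,X)$ stands for the jet of $\exp(tX)g$, and
\[
(g,X)(h,Y)=(gh,X+\Ad(g)Y),\qquad \phi_\sigma(\bg)=(1+\eps\phi_\sigma(X))\phi_\sigma(g).
\]
Bold letters denote elements of $\TG$, and the corresponding plain letters denote their components in $\G$. We call $\bg$ loxodromic if $g$ is. In that case we let
\[
\Lambda(\bg)=\lambda(g)+\eps\dl(\bg)
\]
be its image under $\lambda$, and we let $\pi_\sigma(\bg)=\pi(\phi_\sigma(\bg))$. The map $\Lambda$ is invariant under conjugation in $\TG$, since $\lambda$ is invariant under conjugation in $\G$.

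Call $\bg=(g,X)$ \emph{standard} if $g\in\MM\exp\fa^{++}$ and $\Ad(g)X=X$. Then $X\in\fa\oplus\fm$, so the curve $\exp(tX)g$ stays in $\MM\exp\fa^{++}$ for small $t$. It follows that
\begin{equation}\label{standard}
\dl(\bg)=\pr X,\qquad \pi_\sigma(\bg)=e_\sigma e_\sigma^*,\qquad \bg^n=(g^n,nX).
\end{equation}

Every loxodromic element of $\TG$ is conjugate to a standard one. Indeed, first arrange that $g\in\MM\exp\fa^{++}$. Conjugating by $(1,Y)$ then adds $Y-\Ad(g)Y$ to $X$. As $\Ad(g)$ is semi-simple, a suitable $Y$ makes $X$ fixed by $\Ad(g)$. This does not change $\pr X$, so
\begin{equation}\label{dl}
\dl(g,X)=\pr X\qquad\text{for all }g\in\MM\exp\fa^{++}\text{ and }X\in\fg.
\end{equation}

\subsection{Products of high powers}

\begin{lemma}\label{product}
Let $\bg_1,\dots,\bg_k\in\TG$ be loxodromic. For $\bx_1,\dots,\bx_k\in\TG$ set
\[
\tau_\sigma=\tr\big(\bx_1\pi_\sigma(\bg_1)\cdots\bx_k\pi_\sigma(\bg_k)\big)\in\R[\eps].
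\]
The tuples $(x_1,\dots,x_k)$ for which every $\tau_\sigma$ has non-zero constant term form a non-empty Zariski-open subset of $\G^k$. Over this subset, $\bw=\bx_1\bg_1^{n_1}\cdots\bx_k\bg_k^{n_k}$ is loxodromic when $\min n_j$ is large, and
\[
\chi_\sigma\Big(\Lambda(\bw)-\sum_jn_j\Lambda(\bg_j)\Big)\longrightarrow\log|\tau_\sigma|\qquad\text{as }\min n_j\to\infty.
\]
\end{lemma}

\begin{proof}
Write $\pi_\sigma(g_j)=v_jf_j$ with $v_j\in V_\sigma$ and $f_j\in V_\sigma^*$. The constant term of $\tau_\sigma$ is $\prod_jf_{j-1}(x_jv_j)$, with indices modulo $k$. No factor vanishes identically, because $\phi_\sigma$ is irreducible. Since $\G^k$ is Zariski-irreducible, the first claim follows.

Fix $\sigma$ and let $\mu_j=\mu(\phi_\sigma(\bg_j))\in\R[\eps]$. We have
\[
\phi_\sigma(\bg_j)/\mu_j=\pi_\sigma(\bg_j)+(R+\eps R'),
\]
where the two summands annihilate each other and $R$ has spectral radius less than $1$. Now
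\[
(R+\eps R')^n=R^n+\eps\sum_{a+b=n-1}R^aR'R^b\longrightarrow0,
\]
so $\phi_\sigma(\bg_j)^n/\mu_j^n\to\pi_\sigma(\bg_j)$. Therefore
\[
\frac{\phi_\sigma(\bw)}{\mu_1^{n_1}\cdots\mu_k^{n_k}}\longrightarrow\bx_1\pi_\sigma(\bg_1)\cdots\bx_k\pi_\sigma(\bg_k).
\]
The limit is the jet of a curve of rank-one endomorphisms with non-zero trace. Such endomorphisms are proximal and satisfy $\mu=\tr$. Hence $\phi_\sigma(w)$ is eventually proximal, and $\mu(\phi_\sigma(\bw))/\prod_j\mu_j^{n_j}\to\tau_\sigma$ by continuity of $\mu$ on jets. Apply $\log|\cdot|$ and \eqref{tits}.
\end{proof}

\section{Theorem \ref{A}: linear relations are algebraic}\label{secA}

The vector $v$ gives the cocycle $u(\gamma)=\frac{\dd}{\dd t}\big|_{t=0}\rho_t(\gamma)\rho(\gamma)^{-1}$ and the morphism $(\rho,u):\Gamma\to\TG$. For $\gamma\in\Gamma_{\rm lox}$ we have
\[
\Lambda(\rho(\gamma),u(\gamma))=\lambda^\gamma(\rho)+\eps\,\dd\lambda^\gamma(v).
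\]
From now on only the image $\bG\subset\TG$ of this morphism matters. We let $\bG_{\rm lox}$ be its set of loxodromic elements.

\subsection{Translations in the Zariski closure}

This subsection does not assume Zariski-density. Let $\HH\subset\G$ and $\LL\subset\TG$ be the Zariski closures of $\rho(\Gamma)$ and $\bG$, and put
\[
U=\{Y\in\fg:(1,Y)\in\LL\}.
\]
Being a Zariski-closed subgroup of $\fg$, the set $U$ is a vector subspace. Conjugation by $\bG$ shows that $U$ is invariant under $\Ad\rho(\Gamma)$, hence under $\Ad\HH$.

For $\bz=(z,Z)\in\TG$ define
\[
c_\sigma(z)=e_\sigma^*(ze_\sigma),\qquad c(z)=\prod_\sigma c_\sigma(z),\qquad \dot c_\sigma(\bz)=e_\sigma^*(Zze_\sigma).
\]
Given $\varphi,\psi\in\fa^*$, let $F=\varphi\circ\dl+\psi\circ\lambda$. If $\bg$ is standard and $c(z)\neq0$, then \eqref{standard} and Lemma \ref{product} with $k=1$ give
\begin{equation}\label{Phi}
\Phi(\bz):=\lim_{n\to\infty}\big(F(\bz\bg^n)-nF(\bg)\big)=\sum_\sigma\Big(\varphi_\sigma\frac{\dot c_\sigma(\bz)}{c_\sigma(z)}+\psi_\sigma\log|c_\sigma(z)|\Big).
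\end{equation}

\begin{prop}\label{key}
Suppose that $\bG$ contains a standard element $\bg=(g,X)$. Then $X\in U$. Moreover, if $\varphi\in\fa^*$ and $\varphi\circ\dl$ vanishes on $\bG_{\rm lox}$, then $\varphi\circ\pr$ vanishes on $U$.
\end{prop}

\begin{proof}
The factors of $\bg=(g,0)(1,X)$ commute, the first is semi-simple and the second is unipotent. This is thus the Jordan decomposition of $\bg$, and $(1,X)\in\LL$.

Take $\psi=0$ in \eqref{Phi}. By assumption, $\Phi(\bz)=0$ for all $\bz\in\bG$ with $c(z)\neq0$. The function $c(z)^2\Phi(\bz)$ extends to a polynomial on $\TG$ that vanishes where $c(z)=0$. This polynomial vanishes on $\bG$, hence on $\LL$. By \eqref{coef}, its value at $(1,Y)$ is $\varphi(\pr Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}

Assume now the hypotheses of the theorem, so that $\HH=\G$.

\smallskip\noindent\emph{The variations span $\fa$.}
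Let $\varphi\in\fa^*$ vanish on $\dl(\bG_{\rm lox})$, and fix $i$. Choose $\bg\in\bG_{\rm lox}$ with $p_i(\dl(\bg))\neq0$, and conjugate $\bG$ so that $\bg=(g,X)$ is standard. Then $p_i(X)\neq0$ by \eqref{standard}. The subspace $U$ is an ideal of $\fg$ containing $X$, so it contains $\fg_i$. Proposition \ref{key} gives $\varphi(\fa_i)=0$. As $i$ was arbitrary, $\varphi=0$.

\smallskip\noindent\emph{Proof of} (i) \emph{and} (ii).
Let $\bg,\bh\in\bG_{\rm lox}$ and $s,t>0$. By Zariski-density there are $\bx,\by\in\bG$ to which Lemma \ref{product} applies. The elements $\bw_n=\bx\bg^{\lfloor sn\rfloor}\by\bh^{\lfloor tn\rfloor}$ of $\bG$ are then loxodromic for large $n$, and
\begin{equation}\label{sum}
\tfrac1n\Lambda(\bw_n)\longrightarrow s\Lambda(\bg)+t\Lambda(\bh).
\end{equation}
So $s\dl(\bg)+t\dl(\bh)\in\VJ_v$, and $\VJ_v$ is convex. A convex cone that spans $\fa$ has non-empty interior, which proves (i).

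For (ii), let $0<r<1$ and take $s=r/\psi(\lambda(g))$ and $t=(1-r)/\psi(\lambda(h))$. Then $\psi(\lambda(w_n))/n\to1$ and
\[
\frac{\dl(\bw_n)}{\psi(\lambda(w_n))}\longrightarrow r\,\frac{\dl(\bg)}{\psi(\lambda(g))}+(1-r)\,\frac{\dl(\bh)}{\psi(\lambda(h))}.
\]
Hence the closed set $\VV^\psi_v$ is convex.

\smallskip\noindent\emph{Proof of} (iii).
Let $\mathscr C\subset\fa^{++}$ be an open cone that meets $\cone_\rho$, and let $E$ be a finite union of proper subspaces of $\fa$. Consider the open cone
\[
\mathscr O=\{a+\eps b:a\in\mathscr C,\ b\notin E\}.
\]
We show that the $\G$-components of the elements of $\bG_{\rm lox}\cap\Lambda^{-1}(\mathscr O)$ are Zariski-dense. This implies (iii), by taking $E=\bigcup_i\fa\cap\ker p_i$ and letting $\mathscr C$ be either $\fa^{++}$ or a given open cone contained in $\cone_\rho$.

By definition of $\cone_\rho$ there is $\bg\in\bG$ with $\lambda(g)\in\mathscr C$, and such a $\bg$ is loxodromic. By (i) there is $\bh\in\bG_{\rm lox}$ with $\dl(\bh)\notin E$. The line $t\mapsto\dl(\bg)+t\dl(\bh)$ meets $E$ finitely many times, so $\Lambda(\bg)+t\Lambda(\bh)\in\mathscr O$ for some small $t>0$. By \eqref{sum} there is then $\bw\in\bG_{\rm lox}$ with $\Lambda(\bw)\in\mathscr O$.

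Lemma \ref{product} provides a non-empty Zariski-open set $\Omega\subset\G$ such that $\Lambda(\bx\bw^n)/n\to\Lambda(\bw)$ for all $\bx\in\bG$ with $x\in\Omega$. Thus $\Lambda(\bx\bw^n)\in\mathscr O$ for all large $n$, and by \eqref{tail} the Zariski closure of the corresponding elements $xw^n$ contains $x$. Since $\rho(\Gamma)\cap\Omega$ is Zariski-dense in $\G$, the proof is complete.\qed

\section{Theorem \ref{B}: the variation separates from the base point}\label{secB}

When $\psi\neq0$ the function $\Phi$ contains logarithms. We remove them by evaluating $\Phi$ at $\bx\bg^n\by$, where the translation $nX$ produces terms of a different shape from all the others.

\subsection{A lemma on sequences}

\begin{lemma}\label{separate}
Let $D$ be an invertible real matrix, diagonalizable over $\mathbb C$, whose powers converge to a matrix $\Pi$. Let $A$ and $B$ be real-analytic functions near $\Pi$ with $B(\Pi)=0$. If $A(D^n)+nB(D^n)\in\Z$ for all large $n$, then $B(D^n)=0$ for all large $n$.
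\end{lemma}

\begin{proof}
Write $D^n=\Pi+\sum_jz_j^nE_j$ with $0<|z_j|<1$. Then $nB(D^n)\to0$, so our sequence of integers converges to $A(\Pi)$ and is eventually equal to it. Substituting in the Taylor series at $\Pi$ gives, for large $n$, absolutely convergent expansions
\[
A(D^n)-A(\Pi)=\sum_\nu a_\nu\nu^n,\qquad B(D^n)=\sum_\nu b_\nu\nu^n.
\]
Here $\nu$ runs over the distinct values of the monomials in the $z_j$. Only finitely many of them have modulus above a given positive number. For large $n$ we have $\sum_\nu(a_\nu+nb_\nu)\nu^n=0$.

Suppose that some pair $(a_\nu,b_\nu)$ is non-zero, and let $r$ be the largest modulus of such a $\nu$. The terms with $|\nu|<r$ add up to $O(nr_1^n)$ for some $r_1<r$, so
\[
\sum_{|\nu|=r}(a_\nu+nb_\nu)(\nu/r)^n\longrightarrow0.
\]
A finite sum $\sum d_\zeta\zeta^n$ over distinct $\zeta$ of modulus one tends to $0$ only if all $d_\zeta$ vanish, as one sees by multiplying by $\zeta^{-n}$ and taking Ces\`aro means. Applying this after dividing by $n$ gives $b_\nu=0$ for $|\nu|=r$. Applying it again gives $a_\nu=0$ for $|\nu|=r$, a contradiction.
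\end{proof}

\subsection{Removing the base point}

\begin{prop}\label{remove}
Suppose that the Lie algebra $\fh$ of $\HH$ is semi-simple and has trivial centralizer in $\fg$. Let $\varphi,\psi\in\fa^*$. If $F=\varphi\circ\dl+\psi\circ\lambda$ takes integer values on $\bG_{\rm lox}$, then $\varphi\circ\dl$ vanishes on $\bG_{\rm lox}$.
\end{prop}

\begin{proof}
Fix $\bg\in\bG_{\rm lox}$ and conjugate $\bG$ so that $\bg=(g,X)$ is standard. We must show that $\varphi(\pr X)=0$. By \eqref{Phi}, $\Phi(\bz)\in\Z$ whenever $\bz\in\bG$ and $c(z)\neq0$.

Let $D$ be the block-diagonal matrix with blocks $D_\sigma=\phi_\sigma(g)/c_\sigma(g)$. It is diagonalizable over $\mathbb C$, and its powers converge to the matrix $\Pi$ with blocks $e_\sigma e_\sigma^*$.

Take $\bx,\by\in\bG$ with $c(x)c(y)\neq0$, and let $\bz_n=\bx\bg^n\by$. Since $\phi_\sigma(\bg^n)=c_\sigma(g)^n(1+n\eps X)D_\sigma^n$, we have
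\[
c_\sigma(z_n)=c_\sigma(g)^nP_\sigma(D^n),\qquad
\dot c_\sigma(\bz_n)=c_\sigma(g)^n\big(Q_\sigma(D^n)+nR_\sigma(D^n)\big).
\]
Here $P_\sigma,Q_\sigma,R_\sigma$ are linear forms in the $\sigma$-block that do not depend on $n$, and
\[
P_\sigma(T)=e_\sigma^*(xT_\sigma ye_\sigma),\qquad R_\sigma(T)=e_\sigma^*(xXT_\sigma ye_\sigma).
\]
At $\Pi$ we get $P_\sigma(\Pi)=c_\sigma(x)c_\sigma(y)\neq0$ and $R_\sigma(\Pi)=\chi_\sigma(\pr X)P_\sigma(\Pi)$. In particular $c(z_n)\neq0$ for large $n$. As $\log|c_\sigma(g)|=\chi_\sigma(\lambda(g))$, formula \eqref{Phi} shows that the integer $\Phi(\bz_n)-nF(\bg)$ equals $A(D^n)+nB(D^n)$, where
\[
A=\sum_\sigma\Big(\varphi_\sigma\frac{Q_\sigma}{P_\sigma}+\psi_\sigma\log|P_\sigma|\Big),\qquad
B=\sum_\sigma\varphi_\sigma\frac{R_\sigma}{P_\sigma}-\varphi(\pr X).
\]

Both functions are analytic near $\Pi$, and $B(\Pi)=0$. By Lemma \ref{separate}, the polynomial $B\prod_\sigma P_\sigma$ vanishes at $D^n$ for all large $n$. By \eqref{tail} it vanishes at the identity matrix:
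\begin{equation}\label{identity}
\sum_\sigma\varphi_\sigma\,e_\sigma^*(xXye_\sigma)\prod_{\sigma'\neq\sigma}c_{\sigma'}(xy)=\varphi(\pr X)\,c(xy).
\end{equation}
After multiplication by $c(x)c(y)$, this polynomial identity holds for all $x,y\in\rho(\Gamma)$, hence for all $x,y\in\HH$. Take $x$ close to $1$ and $y=x^{-1}$. By \eqref{coef}, the identity becomes
\[
\varphi(\pr\Ad(x)X)=\varphi(\pr X).
\]
By analyticity this holds for every $x$ in the identity component $\HH_0$ of the Lie group $\HH$.

So $\varphi\circ\pr$ vanishes on the $\fh$-submodule $W$ spanned by the vectors $\Ad(x)X-X$, $x\in\HH_0$. The class of $X$ in $\fg/W$ is invariant. By complete reducibility $\fg/W$ embeds in $\fg$, which has no non-zero invariant vector. Hence $X\in W$ and $\varphi(\pr X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

If the subgroup is not dense, there is a pair $(\varphi,\psi)\neq(0,0)$ such that $\varphi\circ\dl+\psi\circ\lambda$ is integer-valued on $\bG_{\rm lox}$. Proposition \ref{remove} and Theorem \ref{A}(i) give $\varphi=0$. So $\psi\neq0$ is integer-valued on $\lambda(\rho(\Gamma_{\rm lox}))$. This contradicts the theorem of Benoist \cite{Ben2} (see \cite[Theorem 7.4]{BQ}) that the Jordan projections of the loxodromic elements of a Zariski-dense sub-semi-group of $\G$ generate a dense subgroup of $\fa$.

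Finally, let $\psi\in\inte\cone_\rho^*$. If the convex set $\VV^\psi_v$ had empty interior, it would lie in an affine hyperplane $\{\varphi=b\}$. Then $\varphi\circ\dl-b\,\psi\circ\lambda$ would vanish on $\bG_{\rm lox}$, contradicting density.\qed

\section{Theorem \ref{C}: kernels of pressure forms}\label{secC}

\subsection{Known facts on Hitchin representations}

Let $\rho$ be a Hitchin representation and $\psi\in\inte\cone_\rho^*$. Write $\psi^\gamma=\psi\circ\lambda^\gamma$, and let $\mathsf h^\psi>0$ be the entropy, that is, the exponential growth rate of the lengths $\psi^\gamma$ over conjugacy classes. We use the following results, which are also inputs of \cite{Sam}.

\begin{enumerate}[label={\upshape(\alph*)}]
\item (Labourie \cite{Lab}, Fock--Goncharov \cite{FG}.) The element $\rho(\gamma)$ is loxodromic for every $\gamma\neq1$.
\item (Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}.) One has $\PP^\psi_\rho(v)=0$ if and only if $\dd(\mathsf h^\psi\psi^\gamma)(v)=0$ for all $\gamma\neq1$. Moreover $\dd\mathsf h^\psi(v)=0$ if all the $\dd\psi^\gamma(v)$ vanish.
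\item (Sambarino \cite{SamZ}, with \cite[Lemma 7.6]{CDPW} for semi-simplicity.) The algebra $\fh$ is simple and contains a principal $\fsl_2$ of $\fg$. It is either $\fg$, or a principal $\fsl_2$, or the fixed algebra of a diagram involution, or the split algebra $\fg_2$ inside $\fso(3,4)$, $\fsl_7(\R)$ or $\fso(4,4)$.
\end{enumerate}

We conjugate $\rho$ so that $\fs\subset\fh$. By Kostant \cite{Kos}, $\fs$ has trivial centralizer in $\fg$. It contains an element $h_0\in\fa^{++}$, and an element $e_0$ that is a sum of non-zero vectors, one from each simple root space. We record three consequences.

First, $\HH$ is Zariski-connected. Indeed, for $\gamma\neq1$ the eigenvalues of $\Ad\rho(\gamma)$ are real by (a), because $\fg$ is split. They are positive at Fuchsian points, hence on the whole component. So the Zariski closure of each $\langle\rho(\gamma)\rangle$ is connected. In particular, $\fh$-submodules of $\fg$ are $\HH$-invariant.

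Second, $\pr$ is the spectral projection of $\ad h_0$ onto its kernel $\fa$. Thus $\pr V=V\cap\fa$ for every $\fh$-submodule $V$, and $N_\psi$ is the largest $\fh$-submodule on which $\psi\circ\pr$ vanishes.

Third, $\fa\cap\fh$ is the centralizer of $h_0$ in $\fh$, so it is a Cartan subspace of $\fh$. Since $e_0\in\fh$, every simple root of $\fg$ restricts to a root of $\fh$ that is positive on $h_0$. The Weyl chamber of $\fh$ through $h_0$ therefore lies in $\fa^+$. Conjugating the hyperbolic part of $\rho(\gamma)$ into this chamber, we find for each $\gamma\neq1$ some $k_\gamma\in\HH$ with $k_\gamma\rho(\gamma)k_\gamma^{-1}\in\MM\exp\fa^{++}$. By \eqref{dl},
\begin{equation}\label{inH}
\dd\lambda^\gamma(v)=\pr\big(\Ad(k_\gamma)u(\gamma)\big).
\end{equation}

\subsection{Proof of Theorem \ref{C}}

If $v$ is represented by a cocycle with values in $N_\psi$, then $\dd\psi^\gamma(v)=0$ for all $\gamma\neq1$ by \eqref{inH}. So $\PP^\psi_\rho(v)=0$ by (b).

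Conversely, let $\PP^\psi_\rho(v)=0$. By (b), $\psi\circ\dl+b\,\psi\circ\lambda$ vanishes on $\bG_{\rm lox}$, where $b=\dd\log\mathsf h^\psi(v)$. Proposition \ref{remove} shows that $\psi\circ\dl$ vanishes on $\bG_{\rm lox}$.

Conjugating by an element of $\HH\ltimes\fg$ changes neither $\HH$ nor the statement to be proved. We may therefore assume that $\bG$ contains a standard element. Proposition \ref{key} then gives $U\subset N_\psi$.

The group $\LL/U$ acts affinely on $\fg/U$. It has finitely many components and its Lie algebra is isomorphic to $\fh$. By Whitehead's lemma and averaging over the components, it fixes a point $Y+U$. This means that $u(\gamma)-\big(Y-\Ad\rho(\gamma)Y\big)\in U\subset N_\psi$ for all $\gamma$, that is, $v\in H^1_{\Ad\rho}(\pi_1S,N_\psi)$.\qed

\subsection{The explicit list}\label{list}

The summand $\fh$ is never contained in $N_\psi$, since $\psi$ is positive on $\lambda(\rho(\gamma))\in\fh\cap\fa$. The standard decompositions of $\fg$ as an $\fh$-module, for the algebras in (c), give the following.

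\begin{itemize}
\item[-] If $\fh=\fg$, then $N_\psi=0$.
\item[-] If $\fh=\fs$, then $\fg$ is a sum of modules $V_e$ of dimension $2e+1$, indexed by the exponents $e$. Outside type $\mathsf D_{2n}$ these are pairwise non-isomorphic, and $N_\psi$ is the sum of those whose Kostant line $V_e\cap\fa$ lies in $\ker\psi$.
\item[-] If $\fh$ is the fixed algebra of a diagram involution $\iota$, then the $(-1)$-eigenspace $\fq$ of $\iota$ is irreducible. One has $N_\psi=\fq$ if $\psi\circ\iota=\psi$, and $N_\psi=0$ otherwise. In type $\mathsf D_4$ there are three such involutions, and they account for the standard and the spin embeddings of $\fso(3,4)$.
\item[-] If $\fh=\fg_2$, then $\fso(3,4)=\fg_2\oplus V_3$ and $\fsl_7(\R)=\fg_2\oplus V_3\oplus(V_2\oplus V_4\oplus V_6)$ are the decompositions into irreducible modules. The space $N_\psi$ is the sum of those summands whose intersection with $\fa$ lies in $\ker\psi$.
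\end{itemize}

These are the degenerations in \cite[Theorem C]{Sam}, provided the type $\mathsf C_3$ printed there is read as $\mathsf B_3$, and sums of degenerate vectors are included.

In the two remaining cases $\fg$ contains an irreducible module twice. The module is $V_{2n-1}$ for $\fh=\fs$ in type $\mathsf D_{2n}$, and it is $V_3$ for $\fg_2\subset\fso(4,4)$. The isotypic component then meets $\fa$ in a plane, and every line of this plane is $V\cap\fa$ for some irreducible submodule $V$. At least one of these lines lies in $\ker\psi$. So at such points \emph{every} pressure form is degenerate, which should be added to the list in \cite{Sam}.

\end{document}
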